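# Local Aronson–Bénilan estimates at α = 1, and without the supremum of the pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local estimate of Lu, Ni, Vázquez and Villani for the porous medium equation has two losses: it needs a parameter α > 1, and it involves the supremum of the pressure. We remove each loss, for all m > 1 and in all dimensions, and show that both cannot be removed at once. For supercritical fast diffusion we prove a local bound for the Laplacian of the pressure that involves no supremum. Consequently the sharp Aronson–Bénilan inequality holds for every positive solution on a complete manifold with nonnegative Ricci curvature, with no growth assumption.

## 1. Introduction

Let $(X^n,g)$ be a complete Riemannian manifold without boundary. A *solution* means a smooth positive solution of
$$u_t=\Delta u^m,\qquad m>\max\{0,1-2/n\},\quad m\ne1 .$$
The pressure $v=\frac m{m-1}u^{m-1}$ has the sign of $m-1$ and satisfies
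$$v_t=(m-1)v\Delta v+|\nabla v|^2. \tag{1.1}$$
Put
$$\kappa=\frac{n}{n(m-1)+2},\qquad a=(m-1)\kappa .$$
The Aronson–Bénilan inequality on $\mathbb R^n$ [1] is $-\Delta v\le\kappa/t$. We study it under the following local hypothesis.

**(H)** $u$ is a solution on $B(x_0,R)\times(0,T]$, and $\operatorname{Ric}\ge-(n-1)K^2$ on $B(x_0,R)$, where $K\ge0$.

We write $M=\sup|v|$, the supremum being taken over this cylinder. Estimates are stated at the centre $x_0$. Applying them to smaller balls gives estimates on $B(x_0,R/2)$.

### Previous results

For $m>1$ and $\alpha>1$, Lu, Ni, Vázquez and Villani [10] proved
$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le\frac{a\alpha^2}{t}+C(n,m,\alpha)\,(R^{-2}+K^2)\,M. \tag{1.2}$$
At $\alpha=1$ the left side equals $-(m-1)\Delta v$. However, their constant blows up as $\alpha\downarrow1$, and (1.2) gives no lower bound for $\Delta v$. As explained in [10, §2], Vázquez had obtained a local lower bound for $\Delta v$ when $n=1$. His method uses a bound for $|\nabla v|$, which is false for $n>1$.

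For $m<1$, the estimate of [10] implies $-\Delta v\le A/t+C(R^{-2}+K^2)M$ for every $A>\kappa$. In both ranges, [10] obtains the global inequality $-\Delta v\le\kappa/t$ when $\operatorname{Ric}\ge0$ and $|v|=o(d(x,x_0)^2)$.

Huang, Huang and Li [6] improved the constants in (1.2) and allowed $\alpha$ to depend on $t$. Their bounds still involve $M$. The estimates of Huang and Shen [7] and of Hao and Wang [5] depend on both upper and lower bounds for the solution. The purely spatial gradient estimates of Sun and Yang [12] depend on $\sup u$.

Qian and Zhang [11] gave global estimates by a maximum principle argument that presupposes that the maximum is attained. Their estimates are free of $M$ when $K=0$ or $1/2<m<1$. For $m>1$ and $K\neq0$ they were unable to derive an estimate of the form $|\nabla u|^2\le Q(t,u_t,u)$, and wrote "we do not believe it is possible".

A local Euclidean version of the Aronson–Bénilan inequality also appears among the preliminaries of the recent preprint [9] on free boundary regularity. I have not compared its hypotheses with the flat case of Theorem 1(a).

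### New results

The first theorem reaches $\alpha=1$, with the sharp coefficient $\kappa$.

**Theorem 1.** *Assume (H) and $M<\infty$. The following hold at $(x_0,t)$ for $0<t\le T$.*

*(a) If $m>1$, then*
$$-\Delta v\le\frac\kappa t+\frac{2(n-1)K^2}{2m-1}(M-v)+(40n+48)\frac{(1+KR)M}{R^2}.$$

*(b) If $m<1$, $0<q\le1$ and $q<m/(1-m)$, then*
$$-\Delta v\le\frac\kappa t+C(n,m,q)\,(R^{-2}+K^2)\,M^{1-q}|v|^q .$$

The last constant in (a) does not depend on $m$. For $m>1$ and $\alpha\ge1$, the left side of (1.2) is at most $-\alpha(m-1)\Delta v$. So (a) gives (1.2) for all $\alpha\ge1$, with $a\alpha$ in place of $a\alpha^2$ and with no blow-up at $\alpha=1$. In (b) one may take $q=1$ when $m>1/2$.

The second theorem replaces $M$ by the value of $|v|$ at the point in question.

**Theorem 2.** *Assume (H), with no bound on $v$. The following hold at $(x_0,t)$ for $0<t\le T$.*

*(a) If $m>1$, $\alpha>1$ and $A>a\alpha$, then*
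$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le\frac At+C(n,m,\alpha,A)\,(R^{-2}+K^2)\,v(x_0,t).$$

*(b) If $m<1$ and $A>\kappa$, then*
$$-\Delta v\le\frac At+C(n,m,A)\,(R^{-2}+K^2)\,|v(x_0,t)|.$$

The choice $A=a\alpha^2$ in (a) is (1.2) with $M$ replaced by $v(x_0,t)$, though we do not compute $C$. It is an estimate of the kind thought impossible in [11].

**Corollary 3.** *If $\operatorname{Ric}\ge0$ on $X$, then every solution on $X\times(0,T]$ satisfies $-\Delta v\le\kappa/t$.*

*Proof.* Let $R\to\infty$ in Theorem 2 with $K=0$. In (a), let $A\downarrow a\alpha$ and then $\alpha\downarrow1$. In (b), let $A\downarrow\kappa$. ∎

On $\mathbb R^n$ the corollary is known from the theory of initial traces and uniqueness; see [3, 13]. Section 6 shows that for $m>1$ the improvements in Theorems 1 and 2 cannot be combined.

**Method.** We use barriers that are a product of a function of the pressure and a weight that blows up on $\partial B(x_0,R)$. The pressure factor produces a term $|\nabla v|^2$ of favourable sign, which absorbs the drift acting on the weight. Adding a constant multiple of the pressure to absorb $|\nabla v|^2$ is an idea found in the global estimates of [8, 11]. Theorem 2 also uses point selection and rescaling. Lemma 6 follows DiBenedetto's proof of the intrinsic Harnack inequality [4].

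## 2. Preliminaries

By shrinking $R$, moving the time origin forward and passing to the limit, we may assume that $u$ is smooth and positive on the closed cylinder. In Theorems 1(b) and 2 we may also assume $KR\le1$, by replacing $R$ with $\min\{R,1/K\}$.

If $r$ is the distance from the centre of a ball on which the Ricci bound holds, then Laplacian comparison gives
$$\Delta r^2\le2n+2(n-1)Kr \tag{2.1}$$
in that ball, in the sense of upper supports. Whenever we apply the maximum principle to a function involving $r$, that function is nonincreasing in $r$. By Calabi's argument [2], we may therefore compute at the maximum point as if $r^2$ were smooth.

### Evolution equations

Set
$$D=(m-1)v>0,\qquad w=-\Delta v,\qquad y=\frac{|\nabla v|^2}{v},\qquad z=\frac{v_t}v,$$
$$L=\partial_t-D\Delta-2m\langle\nabla v,\nabla\,\cdot\,\rangle .$$
The following computations are standard [10, 11]. Applying $\Delta$ to (1.1) and using Bochner's formula gives
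$$Lw=-(m-1)w^2-2|\nabla^2v|^2-2\operatorname{Ric}(\nabla v,\nabla v)\le-\frac{w^2}\kappa+2(n-1)K^2|\nabla v|^2. \tag{2.2}$$
Equation (1.1) says that $Lv=-(2m-1)|\nabla v|^2$. Hence, for $f=f(v)$,
$$Lf=-\big[(2m-1)f'+Df''\big]|\nabla v|^2. \tag{2.3}$$
Differentiating (1.1) in $t$ and substituting $v_t=vz$ gives $Lz=z^2$.

For $m>1$ and $\alpha>1$ put
$$W=y-\alpha z=(m-1)w-(\alpha-1)z .$$
With $k_1=2(m-1)(n-1)$, we obtain
$$LW\le-\frac{(y-z)^2}a-(\alpha-1)z^2+k_1K^2vy.$$
We use two consequences. Since $\alpha(y-z)=W+(\alpha-1)y$,
$$LW\le-\frac{(W+(\alpha-1)y)^2}{a\alpha^2}+k_1K^2vy. \tag{2.4}$$
By Cauchy–Schwarz applied to $y=(y-z)+z$,
$$LW\le-c_0y^2+k_1K^2vy,\qquad c_0=\Big(a+\frac1{\alpha-1}\Big)^{-1}. \tag{2.5}$$

Along any smooth curve $\gamma$, and for either sign of $m-1$, equation (1.1) gives
$$\frac d{dt}v(\gamma(t),t)\ge-Dw-\tfrac14|\dot\gamma|^2. \tag{2.6}$$

### Comparison

The function $p=|v|$ solves $p_t=|m-1|p\Delta p\pm|\nabla p|^2$, where $\pm$ is the sign of $m-1$.

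**Lemma 4.** *Let $\xi(t)>0$ be continuous, and let $\Omega=\{r\le\xi(t),\ t'\le t\le t''\}$ lie in the domain of the solution. Let $P$ be a smooth function of $(r^2,t)$ that is nonincreasing in $r$ on $\Omega$ and vanishes for $r=\xi(t)$. Suppose that*
$$P_t\le|m-1|P\Delta P\pm|\nabla P|^2\ \text{ in }\Omega,\qquad P\le p\ \text{ at }t=t' .$$
*Then $P\le p$ in $\Omega$.*

*Proof.* Take $\lambda>|m-1|\max_\Omega|\Delta p|$. A positive maximum of $e^{-\lambda t}(P-p)$ would occur at a point with $t>t'$ and $r<\xi(t)$. There $P>0$, $\nabla P=\nabla p$ and $\Delta P\le\Delta p$. Thus
$$\lambda(P-p)\le P_t-p_t\le|m-1|(P-p)\Delta p,$$
which is impossible. ∎

## 3. Product barriers and the proof of Theorem 1

With $r=d(x_0,\cdot)$, define
$$h_0=\frac{R^2}{(R^2-r^2)^2},\qquad h=(1+KR)h_0,\qquad c_n=4n+24 .$$
Then $|\nabla h_0|\le4h_0^{3/2}$. By (2.1),
$$\Delta h_0=\frac{2R^2\Delta r^2}{(R^2-r^2)^3}+\frac{24R^2r^2}{(R^2-r^2)^4}\le c_n(1+KR)h_0^2 .$$
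Therefore $|\nabla h|\le4h^{3/2}$ and $\Delta h\le c_nh^2$. For any positive $f=f(v)$ it follows that
$$
\begin{aligned}
L(fh)&=hLf-Df\Delta h-2(mf+Df')\langle\nabla v,\nabla h\rangle\\
&\ge hLf-c_nDfh^2-8|mf+Df'|\,|\nabla v|\,h^{3/2}.
\end{aligned} \tag{3.1}
$$

Each barrier $\Phi$ in this section is a sum of nonnegative terms, and tends to $+\infty$ as $t\downarrow0$ or $r\uparrow R$. If $w\le\Phi$ fails, then $w-\Phi$ attains a positive maximum. At that point $w>\Phi>0$ and $L(w-\Phi)\ge0$. The same holds with $W$ in place of $w$.

**Proof of Theorem 1(a).** Take $f=2M-v\ge v$. Then
$$Lf=(2m-1)|\nabla v|^2\ge m|\nabla v|^2,\qquad D\le(m-1)f,\qquad 0<mf+Df'\le mf .$$
By (3.1) and completing the square,
$$L(fh)\ge mh|\nabla v|^2-8mf|\nabla v|h^{3/2}-c_n(m-1)f^2h^2\ge-\Gamma f^2h^2,$$
where $\Gamma=16m+c_n(m-1)$. Since $\kappa m\le n$ and $\kappa(m-1)<1$, the number $\Lambda=20n+24$ satisfies $\Lambda>\kappa\Gamma$. Put
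$$\Phi=\frac\kappa t+\frac{2(n-1)K^2}{2m-1}(M-v)+\Lambda fh .$$
Then
$$L\Phi\ge-\frac\kappa{t^2}+2(n-1)K^2|\nabla v|^2-\Lambda\Gamma f^2h^2 .$$
At a positive maximum of $w-\Phi$ we have $w^2\ge\kappa^2/t^2+\Lambda^2f^2h^2$. So (2.2) gives
$$0\le L(w-\Phi)\le-\Lambda\Big(\frac\Lambda\kappa-\Gamma\Big)f^2h^2<0 .$$
Hence $w\le\Phi$ everywhere. Evaluate at $x_0$ and use $f\le2M$. ∎

For the rest of this section assume $KR\le1$, so that $K^2\le h$ and $h(x_0)\le2R^{-2}$. For $0<q\le1$ take
$$f=M^{1-q}|v|^q\ge|v|,\qquad b=m+(m-1)q .$$
Then $mf+Df'=bf$, and $Lf=-qbfy$ by (2.3). If $b>0$, then (3.1) and Young's inequality give, for every $\delta>0$,
$$
\begin{aligned}
L(fh)&\ge fh\Big(-qby-c_n|m-1||v|h-8b\sqrt{|v||y|h}\Big)\\
&\ge fh\big(-qby-\delta|y|-C_\delta fh\big),
\end{aligned} \tag{3.2}
$$
where $C_\delta=c_n|m-1|+16b^2/\delta$.

**Proof of Theorem 1(b).** Here $b>0$ by the assumption on $q$, and $y\le0$. Take $\delta=qb/2$ and $\Phi=\kappa/t+\Lambda fh$. Note that $K^2|\nabla v|^2\le fh|y|$. At a positive maximum of $w-\Phi$, (2.2) and (3.2) give
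$$0\le-\Lambda\Big(\frac\Lambda\kappa-C_\delta\Big)f^2h^2-\Big(\frac{qb\Lambda}2-2(n-1)\Big)fh|y| .$$
This is impossible for large $\Lambda=\Lambda(n,m,q)$. So $w\le\Phi$. ∎

The same barrier gives an intermediate estimate for $m>1$.

**Lemma 5.** *Let $m>1$ and $\alpha>1$. There are $q\in(0,1)$ and $C$, depending only on $n,m,\alpha$, such that under (H) with $KR\le1$,*
$$W(x_0,t)\le\frac{a\alpha^2}t+\frac{C\,M^{1-q}\,v(x_0,t)^q}{R^2}.$$

*Proof.* Put $\theta=(\alpha-1)/(a\alpha^2)$ and $\delta=\theta/2$. Choose $q$ so small that $qb\le\theta$, and let $\Phi=a\alpha^2/t+\Lambda fh$. At a positive maximum of $W-\Phi$, since $y\ge0$,
$$\frac{(W+(\alpha-1)y)^2}{a\alpha^2}\ge\frac{a\alpha^2}{t^2}+\frac{\Lambda^2f^2h^2}{a\alpha^2}+2\theta\Lambda fhy .$$
By (2.4) and (3.2),
$$0\le-\Lambda\Big(\frac\Lambda{a\alpha^2}-C_\delta\Big)f^2h^2-\Big(\frac{\theta\Lambda}2-k_1\Big)fhy .$$
This is impossible for large $\Lambda$. So $W\le\Phi$. ∎

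Unlike the error term in (1.2), the error term in Lemma 5 tends to zero as $R\to\infty$ even when $M$ is of order $R^2$. The next section supplies a bound of that order.

## 4. A backward bound for m > 1

Equation (1.1) is invariant under the scalings
$$g\mapsto\lambda^2g,\qquad t\mapsto\mu t,\qquad v\mapsto\lambda^2\mu^{-1}v\qquad(\lambda,\mu>0). \tag{4.1}$$
They preserve $KR$, and they divide $w$ and $W$ by $\mu$.

**Lemma 6.** *Let $m>1$ and $0<\sigma<\tau/2$. There are $c,C>0$, depending only on $n,m,\sigma,\tau$, with the following property. Let $u$ be a solution on $B(o,\rho)\times[0,\tau]$, where $\operatorname{Ric}\ge-(n-1)\rho^{-2}$. If $v(o,\tau)\le c\rho^2$, then*
$$v\le C\rho^2\quad\text{on }B(o,\rho/8)\times[\sigma,\tau-\sigma].$$

*Proof.* By (4.1) with $\mu=1$ we may assume $\rho=1$. Put
$$\beta=2n(m-1),\qquad s_*=\min\{1/8,\sigma/2\},\qquad c=\frac1{2(\sigma+8\beta\tau)} .$$
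Let $(x_1,t_1)\in B(o,1/8)\times[\sigma,\tau-\sigma]$ and $M_1=v(x_1,t_1)\ge1$. We show that $v(o,\tau)>c$ if $M_1$ is large in terms of $n,m,\sigma$.

*Step 1: point selection.* Let $Q_s=\overline B(x_1,s)\times[t_1-s,t_1+s]$. Choose $s_0\in[0,s_*)$ maximizing $(s_*-s)^\beta\max_{Q_s}v$. Let $M_2=v(x_2,t_2)$ be the maximum of $v$ on $Q_{s_0}$, and put $\ell=(s_*-s_0)/2$. Then
$$M_2\ge M_1,\qquad(2\ell)^\beta M_2\ge s_*^\beta M_1, \tag{4.2}$$
and $v\le2^\beta M_2$ on $Q_{s_0+\ell}\supset\overline B(x_2,\ell)\times[t_2-\ell,t_2+\ell]$.

*Step 2: a small ball of high pressure.* Apply Theorem 1(a) on balls of radius $\ell/2$, with initial time $t_2-\ell$. Since $M_2\ge1\ge\ell$, there is $C_1=C_1(n,m)\ge1$ such that
$$Dw\le C_1M_2^2/\ell^2\quad\text{on }\overline B(x_2,\ell/2)\times[t_2,t_2+\ell].$$
Set
$$t_3=t_2+\frac{\ell^2}{4C_1M_2},\qquad \xi_0=\frac{\ell}{2\sqrt{C_1}} .$$
Then $t_3\le t_2+\ell\le\tau-\sigma/2$. Integrating (2.6) along constant speed minimizing geodesics from $x_2$ gives
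$$v(\cdot,t_3)\ge M_2-\frac{M_2}4-\frac{\xi_0^2}{4(t_3-t_2)}=\frac{M_2}2\quad\text{on }\overline B(x_2,\xi_0).$$

*Step 3: expansion.* Let $r=d(x_2,\cdot)$ and $P=H(t)(1-r^2/\xi(t)^2)$, with $H>0$ and $\xi\le1/2$. Since $d(o,x_2)\le1/4$, the set $\{r\le\xi\}$ lies in $B(o,1)$. On this set $\Delta r^2\le4n$, so
$$P_t-(m-1)P\Delta P-|\nabla P|^2\le\Big(H'+\frac{2\beta H^2}{\xi^2}\Big)\Big(1-\frac{r^2}{\xi^2}\Big)+\frac{2Hr^2}{\xi^3}\Big(\xi'-\frac{2H}\xi\Big).$$
Start from $H(t_3)=M_2/2$ and $\xi(t_3)=\xi_0$, and let $H'=-2\beta H^2/\xi^2$ throughout. Let $\xi'=2H/\xi$ until $\xi$ reaches $1/2$, and keep $\xi=1/2$ afterwards. Lemma 4, applied to each of the two phases, gives $P\le v$.

In the first phase $H\xi^\beta$ is constant. By (4.2), during this phase
$$H\ge H_*:=\frac{M_2}2(2\xi_0)^\beta\ge\frac12\Big(\frac{s_*}{2\sqrt{C_1}}\Big)^\beta M_1 .$$
Suppose $M_1$ is so large that the right side is at least $1/\sigma$. Since $(\xi^2)'=4H$, the first phase lasts at most $\sigma/16$. It therefore ends before time $\tau$, with $H=H_*$. In the second phase $(1/H)'=8\beta$. Hence
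$$v(o,\tau)\ge\tfrac34H(\tau)\ge\frac3{4(\sigma+8\beta\tau)}>c.\qquad∎$$

## 5. Proof of Theorem 2

In part (a) it suffices to treat $A>a\alpha^2$. Indeed, given $A>a\alpha$, choose $\alpha'\in(1,\alpha)$ with $a\alpha\alpha'<A$. Apply the result with $\alpha'$ and $A'=A\alpha'/\alpha>a\alpha'^2$, and use $y-\alpha z\le\frac\alpha{\alpha'}(y-\alpha'z)$.

### Normalization

Let $Z=W$ in case (a) and $Z=w$ in case (b). Recall that $KR\le1$. Put $e(x)=R-d(x_0,x)$ and
$$N=\sup_{\overline B(x_0,R)\times(0,T]}\frac{e^2\,(Z-A/t)}{|v|}.$$
We must bound $N$ in terms of the parameters $n,m,A$ and, in case (a), $\alpha$.

Assume $N>0$. Then $N$ is attained at a point $(x_1,t_1)$ with $t_1>0$, $e(x_1)>0$ and $Z(x_1,t_1)>0$. Since $N$ is invariant under (4.1), we may rescale so that
$$Z(x_1,t_1)=|v(x_1,t_1)|=1. \tag{5.1}$$
Then $1=A/t_1+N/e(x_1)^2$. With $\rho=e(x_1)/2$ we get
$$t_1>A,\qquad N\le4\rho^2,\qquad K\rho\le1 .$$
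Since $e\ge\rho$ on $\overline B(x_1,\rho)$, we also have
$$Z\le\frac At+4|v|\quad\text{on }\overline B(x_1,\rho)\times(0,t_1]. \tag{5.2}$$
It remains to reach a contradiction when $\rho$ is sufficiently large in terms of the parameters. Below, $C$ depends only on the parameters.

### Case (a): m > 1

Assume $\rho>16$. Let $r=d(x_1,\cdot)$ and $G=10r^2+10(v-1)^2$. On the set $\{r\le1,\ v\le2\}$ we have $|\nabla v|^2\le2y$. So (2.1) and (2.3) give
$$LG\ge-C(n,m)(1+y)$$
there. Combining this with (2.5) and $K\le1$, and maximizing over $y\ge0$, we obtain
$$L(W-G)\le C_*=C_*(n,m,\alpha)\quad\text{on }\{r\le1,\ v\le2\}. \tag{5.3}$$

Let $\eta=\frac14(1-a\alpha^2/A)\in(0,\frac14)$. Fix $\sigma\in(0,A/4)$, depending only on the parameters, such that
$$\frac{a\alpha^2}{A-2\sigma}\le1-3\eta,\qquad\frac\eta\sigma>C_* .$$

*Step 1: a bound at time $t_1-\sigma$.* By (5.1), for large $\rho$ Lemma 6 applies on $B(x_1,\rho)\times[t_1-A,t_1]$, with $\tau=A$. It gives
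$$v\le C\rho^2\quad\text{on }B(x_1,\rho/8)\times[t_1-A+\sigma,\,t_1-\sigma].$$
For $x\in\overline B(x_1,1)$, apply Lemma 5 on $B(x,\rho/16)$ over this time interval. We get
$$W(x,t_1-\sigma)\le1-3\eta+C\rho^{-2q}\,v(x,t_1-\sigma)^q .$$
So for large $\rho$,
$$W\le1-2\eta\quad\text{on }\{r\le1,\ v\le2,\ t=t_1-\sigma\}. \tag{5.4}$$

*Step 2: the last time interval.* We have no upper bound for $v$ after time $t_1-\sigma$. We therefore work on the compact sublevel set
$$E=\{r\le1,\ v\le2,\ t_1-\sigma\le t\le t_1\},$$
with the barrier
$$\Phi=1-2\eta+\frac\eta\sigma(t-t_1+\sigma)+G .$$
On $E$ we have $t>A/2$, so $W\le10$ by (5.2). Hence $W<\Phi$ at points of $E$ where $r=1$ or $v=2$. By (5.4), $W\le\Phi$ at points of $E$ where $t=t_1-\sigma$.

A positive maximum of $W-\Phi$ on $E$ must therefore occur where $r<1$, $v<2$ and $t>t_1-\sigma$. At such a point (5.3) gives
$$0\le L(W-\Phi)\le C_*-\eta/\sigma<0,$$
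which is impossible. So $W\le\Phi$ on $E$. At $(x_1,t_1)$ this reads $1\le1-\eta$, a contradiction. ∎

### Case (b): m < 1

Write $p=-v$. Fix $\sigma\in(0,A/4)$ with $\kappa/(A-2\sigma)<1$. We show that $p\le C\rho^2$ on a ball of radius comparable to $\rho$, up to time $t_1$.

*Step 1: a point of bounded pressure at each time.* Let $R_1^2=4(8n+16)A$, and assume $\rho>R_1$. We claim that for each $\bar t\in[t_1-A,t_1]$ there is a point of $\overline B(x_1,R_1)$ where $p(\cdot,\bar t)\le2$.

Suppose not. Put $\varphi=1-d(x_1,\cdot)^2/R_1^2$ and $P=H(t)\varphi^2$, where
$$H(\bar t)=2,\qquad H'=-(8n+16)H^2/R_1^2 .$$
On $\overline B(x_1,R_1)$ we have $\Delta P\ge-8nH/R_1^2$ and $|\nabla P|^2\le16H^2\varphi^2/R_1^2$. Hence $P_t\le(1-m)P\Delta P-|\nabla P|^2$. Lemma 4 gives $p(x_1,t_1)\ge H(t_1)\ge4/3$, contradicting (5.1).

*Step 2: a small cylinder of bounded pressure.* By (5.2), at points of $\overline B(x_1,\rho)\times[t_1-A+\sigma,t_1]$ where $p\le4$, we have
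$$Dw\le C_2:=4(A/\sigma+16).$$
Let $2\tau=\min\{\sigma,1/(C_2+1)\}$, and assume $\rho>R_1+1$. Fix any $t'\in[t_1-A+2\sigma,t_1]$. By Step 1 there is $o\in\overline B(x_1,R_1)$ with $p(o,t'-2\tau)\le2$.

By (2.6), along geodesics of speed at most $1$ starting from $(o,t'-2\tau)$, we have $dp/dt\le C_2+1$ as long as $p\le4$. Therefore
$$p\le3\quad\text{on }\overline B(o,\tau)\times[t'-\tau,t']. \tag{5.5}$$

*Step 3: a quadratic bound.* Put
$$\varepsilon=\min\Big\{\frac14,\frac1{2\kappa}\Big\},\qquad\Theta=\max\Big\{\frac\kappa n,\frac3\tau\Big\},$$
and assume $\varepsilon\rho/4>R_1+1$. Let $r=d(o,\cdot)$ and $s=t-t'+\tau$. On the region $\{\tau\le r\le\varepsilon\rho,\ 0<s\le\tau\}$ consider $P=\Theta r^2/s$. Here $Kr\le\varepsilon$. Using (2.1) and the identity $2n(1-m)-4=-2n/\kappa$, we get
$$(1-m)P\Delta P-|\nabla P|^2\le\frac{\Theta^2r^2}{s^2}\Big(-\frac{2n}\kappa+2n\varepsilon\Big)\le-\frac{\Theta r^2}{s^2}=P_t .$$
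Define $U$ by $\frac m{1-m}U^{m-1}=P$. Then $0<U_t\le\Delta U^m$. The function $U$ extends continuously by $0$ to $s=0$, and $U\le u$ on $\{r=\tau\}$ by (5.5).

The function $U^m-u^m$ has no positive maximum at a point with $s>0$ and $\tau<r<\varepsilon\rho$. Indeed, at such a point
$$0<U_t\le\Delta U^m\le\Delta u^m=u_t\qquad\text{and}\qquad U^{m-1}<u^{m-1},$$
which would force $\partial_t(U^m-u^m)<0$.

Hence $U^m-u^m\le\delta_0$, where $\delta_0$ is the value of $U^m$ at $r=\varepsilon\rho$, $s=\tau$. At time $t'$, for $\tau\le r\le\varepsilon\rho/2$, this gives
$$u^m\ge\big(2^{2m/(1-m)}-1\big)\delta_0,$$
and so $p\le C\rho^2$. Since $t'$ was arbitrary, this and (5.5) yield
$$p\le C\rho^2\quad\text{on }B(x_1,\varepsilon\rho/4)\times[t_1-A+2\sigma,\,t_1].$$

*Step 4: conclusion.* Apply Theorem 1(b) on this cylinder with $q=m$. By (5.1),
$$1=w(x_1,t_1)\le\frac\kappa{A-2\sigma}+C\rho^{-2m}.$$
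This is false for large $\rho$. ∎

## 6. Optimality

For $m>1$, the Barenblatt solution $U$ on $\mathbb R^n$ has pressure
$$V(x,s)=\frac1s\Big(b_0\,s^{2\kappa/n}-\frac{\kappa|x|^2}{2n}\Big)_+,\qquad b_0>0,$$
and $-\Delta V=\kappa/s$ where $V>0$. We use the following standard approximation (see [13]). Given $s_0>0$, the bounded solution $U_\epsilon$ with data $U(\cdot,s_0)+\epsilon$ at time $s_0$ satisfies $U_\epsilon\ge\epsilon$ and is smooth for $s>s_0$. As $\epsilon\downarrow0$ it converges to $U$ locally uniformly, and hence smoothly on compact subsets of $\{U>0,\ s>s_0\}$.

**The coefficient of $1/t$.** Apply the theorems to $U_\epsilon$ at $x_0=0$. Let $R\to\infty$, then $\epsilon\to0$, then $s_0\to0$. Since $\nabla V(0,s)=0$, this shows that $\kappa$ cannot be lowered in Theorem 1(a), and that Theorem 2(a) fails for $A<a\alpha$.

For $m<1$ the Barenblatt solution is itself positive and has $-\Delta v=\kappa/t$. So no coefficient below $\kappa$ is possible there either. We do not decide the endpoint $A=a\alpha$ in Theorem 2(a), nor the endpoint $A=\kappa$ in Theorem 2(b) when $m\le1/2$.

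**The error terms.** For stationary solutions $W=(m-1)w$. On a Euclidean half-space, take $u^m$ to be the distance to the boundary, and take $x_0$ at distance $2R$. Then
$$w(x_0)=\frac{|m-1|\,|v(x_0)|}{4m^2R^2},$$
and $M$ is comparable to $|v(x_0)|$.

In the upper half-space model of curvature $-K^2$, take $u^m=x_n^{\,n-1}$, which is harmonic. Then
$$w=\frac{|m-1|(n-1)^2K^2|v|}{m^2}.$$
So errors of order $R^{-2}|v|$ and, for $n\ge2$, $K^2|v|$ are necessary.

**Theorems 1(a) and 2(a) cannot be combined.**

**Proposition 7.** *Let $m>1$. There are solutions on $B(x_0,1)\times(0,1]\subset\mathbb R^n\times\mathbb R$ with $\frac12\le v(x_0,1)\le2$ and with $-\Delta v(x_0,1)$ arbitrarily large.*

*Proof.* Let $|x_0|=2$ and $0<\tau<1$, and set $s=t-1+\tau$. Choose $b_0$ so that $V(x_0,\tau)=1$. Choose $s_0\in(0,\tau)$ so that $V(\cdot,s_0)$ is supported in $B(0,1/2)$.

On $B(x_0,1)$, extend $U_\epsilon$ by the constant $\epsilon$ to $s\le s_0$. The result is a continuous weak solution on $B(x_0,1)\times(0,1]$ that lies between two positive constants. It is therefore smooth. As $\epsilon\to0$, its pressure satisfies $v(x_0,1)\to1$ and $-\Delta v(x_0,1)\to\kappa/\tau$. Since $\tau$ can be arbitrarily small, the claim follows. ∎
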